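\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Cert}{\mathsf{C}}
\newcommand{\pCert}{\mathsf{C}^{\oplus}}
\newcommand{\Cmin}{\mathsf{C}_{\min}}
\newcommand{\pCmin}{\mathsf{C}^{\oplus}_{\min}}
\newcommand{\PDT}{\mathsf{DT}^{\oplus}}
\newcommand{\sort}{\mathsf{Sort}}
\newcommand{\HI}{\mathsf{HI}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\im}{im}

\title{A slicing proof of the composition theorem for parity kill number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parity kill number $\pCmin[f]$ is the least codimension of an affine subspace on which $f$ is constant, and $\Cmin[f]$ is the same quantity for subcubes. The composition theorem of O'Donnell, Sun, Tan, Wright and Zhao says that $\pCmin[f^{\circ k}]\ge\Omega(\Cmin[f]^{k-1})$ unless $f$ is a parity. We give a half-page proof of the sharp form
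\[
\pCmin[f^{\circ k}]\ \ge\ \Cmin[f]^{k-1}.
\]
The proof is an induction based on the fact that, over $\F_2$, two parallel affine subspaces together form an affine subspace. A second short argument gives their refined bound for functions with $\pCmin[f]\ge2$.
\end{abstract}

\section{Introduction}

The Log-Rank Conjecture for XOR functions leads to the question of how the parity decision tree depth $\PDT[f]$ of a Boolean function compares with its Fourier sparsity~\cite{MO09,ZS10}. One way to study $\PDT[f]$ is through certificates. For $f:\F_2^n\to\F_2$ and $x\in\F_2^n$, let $\Cert[f,x]$ be the least codimension of a subcube through $x$ on which $f$ is constant. Define $\pCert[f,x]$ in the same way with affine subspaces in place of subcubes. The \emph{minimum certificate complexity} and the \emph{parity kill number} of $f$ are
\[
\Cmin[f]:=\min_x \Cert[f,x]\qquad\text{and}\qquad \pCmin[f]:=\min_x\pCert[f,x].
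\]
The inputs reaching a leaf of a parity decision tree form an affine subspace, so $\PDT[f]\ge\pCert[f,x]$ for every $x$. In the other direction, Tsang et al.~\cite{TWXZ13} showed how to turn general upper bounds on $\pCmin$ into upper bounds on $\PDT$.

\subsection{Powers of a Boolean function}

For $F:\F_2^n\to\F_2$ and $g:\F_2^m\to\F_2$, write
\[
(F\circ g)(x_1,\dots,x_n):=F(g(x_1),\dots,g(x_n)),
\]
where each \emph{block} $x_i$ lies in $\F_2^m$. Let $f^{\circ0}$ be the identity on one bit, and let $f^{\circ k}:=f^{\circ(k-1)}\circ f$. By a \emph{parity} we mean any $\F_2$-affine function. Powers of a parity are parities, so they have parity kill number at most $1$. The main theorem of O'Donnell, Sun, Tan, Wright and Zhao~\cite[Theorem~3]{OST14} bounds $\pCmin[f^{\circ k}]$ below by $\Omega(\Cmin[f]^{k-1})$ for all other $f$. We prove it with constant $1$, which is best possible (Section~\ref{sec:examples}).

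\begin{theorem}\label{thm:main}
If $f$ is not a parity, then $\pCmin[f^{\circ k}]\ge\Cmin[f]^{k-1}$ for every $k\ge1$.
\end{theorem}

When $\pCmin[f]\ge2$ they also obtain lower-order terms~\cite[Theorems~4 and~6]{OST14}. We reprove this refinement separately. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:refined}
If $\pCmin[f]\ge2$, then for every $k\ge1$,
\[
\pCmin[f^{\circ k}]\ \ge\ \pCmin[f]+\sum_{j=1}^{k-1}\Cmin[f]^j.
\]
If also $f(\zero)=0$, then $\pCert[f^{\circ k},\zero]\ge\pCert[f,\zero]+\sum_{j=1}^{k-1}\Cert[f,\zero]^j$.
\end{theorem}

\subsection{Earlier proofs and related work}

The proof in~\cite{OST14} starts with the case $\pCmin[f]\ge2$ and replaces the blocks by single bits, one at a time. At each step it puts the defining equations of an affine subspace into a normal form. It then builds a new subspace by a case analysis, using a lemma about functions of three bits and tracking which coordinates are irrelevant. The general case is deduced with exponent $k-2$. The exponent $k-1$ is attributed to an amortized argument that is omitted. Iyer and Whitmeyer~\cite[Appendix~B]{IW23} gave a more concise and slightly stronger version of the block-replacement argument, the shortest earlier proof we know of. It still relies on the normal form lemma of~\cite{OST14}.

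From~\cite{OST14} we keep the plan of peeling off the bottom layer of $f^{\circ k}$, and the idea that each block should either become irrelevant or pay for itself with a drop in codimension. The difference is that we build a \emph{subcube} directly. A block then only has to be left free or given a constant value, and one can see which to do from the slices of the subspace. This needs no normal form and no amortization, and it treats all non-parities at once.

Both of our arguments absorb a linear equation by moving a block between two points where $g$ has the same value. This idea also underlies the stifling gadgets of Chattopadhyay, Mande, Sanyal and Sherif~\cite{CMSS23}; see also Beame and Koroth~\cite{BK23}. Alekseev, Filmus and Smal~\cite{AFS24} classified the gadgets that lift decision trees to parity decision trees, and Byramji and Impagliazzo~\cite{BI25} proved a randomized lifting theorem under the hypothesis $\pCmin[g]\ge2$. Our choice in Section~\ref{sec:refined} of independent directions from distinct blocks resembles the safe systems of Efremenko, Garl\'{\i}k and Itsykson~\cite{EGI24}. We use none of these results.

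\subsection{Organization}

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:refined} proves Theorem~\ref{thm:refined}. Section~\ref{sec:examples} shows that Theorem~\ref{thm:main} is tight and recovers the applications in~\cite{OST14}.

\section{Preliminaries}\label{sec:prelims}

A \emph{flat} is a nonempty affine subspace. Given $g:\F_2^m\to\F_2$, we write
\[
G(x_1,\dots,x_n):=(g(x_1),\dots,g(x_n))
\]
for any number $n$ of blocks. Thus $F\circ g$ is constant on a set $H$ exactly when $F$ is constant on $G(H)$. The following fact is standard (see~\cite{Tal13}).

\begin{fact}\label{fact:super}
For all $f$ and $k\ge0$ we have $\Cmin[f^{\circ k}]\ge\Cmin[f]^k$. If $f(\zero)=0$, then also $\Cert[f^{\circ k},\zero]\ge\Cert[f,\zero]^k$.
\end{fact}

\begin{proof}
Let $F\circ f$ be constant on a subcube $C_1\times\dots\times C_n$, and suppose $f$ is constant on exactly $s$ of the $C_i$. Applying $f$ to each block gives a subcube of codimension $s$ on which $F$ is constant, so $s\ge\Cmin[F]$. Each of those $s$ factors has codimension at least $\Cmin[f]$. Hence $\Cmin[F\circ f]\ge\Cmin[F]\,\Cmin[f]$, and we induct on $k$. For the second claim, use subcubes through $\zero$ throughout.
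\end{proof}

\section{Supermultiplicativity by slicing}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. The outer function plays no role in the key step, which concerns only the image of a flat under $G$.

\begin{proposition}\label{prop:subcube}
Suppose $g:\F_2^m\to\F_2$ is not a parity. If $H\subseteq(\F_2^m)^n$ is a flat of codimension $d$, then $G(H)$ contains a subcube of codimension at most $d$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:subcube}]
Take $g=f$, and let $H$ be a flat of codimension $\pCmin[f^{\circ k}]$ on which $f^{\circ k}$ is constant. Then $f^{\circ(k-1)}$ is constant on $G(H)$, and hence on a subcube of codimension at most $\pCmin[f^{\circ k}]$. By Fact~\ref{fact:super},
\[
\pCmin[f^{\circ k}]\ \ge\ \Cmin[f^{\circ(k-1)}]\ \ge\ \Cmin[f]^{k-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:subcube}}

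We induct on $n$, the case $n=0$ being trivial. Let $X=(\F_2^m)^{n-1}$, and slice $H$ along the last block:
\[
H_p:=\{x\in X:(x,p)\in H\},\qquad p\in\F_2^m.
\]
The nonempty slices are cosets of a single linear subspace of $X$, and the average size of the $2^m$ slices is $2^{-d}|X|$. Also $G(H)\supseteq G(H_p)\times\{g(p)\}$ for every $p$.

\paragraph{Case 1: all slices are equal.}
They have codimension $d$. Since $g$ takes both values, $G(H)\supseteq G(H_p)\times\F_2$. Apply the induction hypothesis to $H_p$ and leave the last bit free.

\paragraph{Case 2: some slice is empty.}
A nonempty slice $H_p$ is then larger than average, so its codimension is at most $d-1$. Apply the induction hypothesis to $H_p$ and fix the last bit to $g(p)$.

\paragraph{Case 3: the slices are nonempty and not all equal.}
They all have codimension $d$. We claim that $H_p\ne H_q$ for some $p,q$ with $g(p)=g(q)$. Otherwise there are just two slices, one for each value of $g$, and they are disjoint. For $x$ in the slice belonging to the value $c$, we get $g^{-1}(c)=\{p:(x,p)\in H\}$, which is a flat. Two flats that partition $\F_2^m$ are complementary hyperplanes, so $g$ would be a parity. This proves the claim.

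Now $H':=H_p\cup H_q$ is a union of two distinct cosets of one subspace. Over $\F_2$, this makes it a flat of codimension $d-1$. Since $g(p)=g(q)$, we have $G(H)\supseteq G(H')\times\{g(p)\}$. Apply the induction hypothesis to $H'$ and fix the last bit to $g(p)$. \qed

\section{The lower-order terms}\label{sec:refined}

Theorem~\ref{thm:refined} comes from an inequality that holds at every input.

\begin{proposition}\label{prop:additive}
Suppose $\pCmin[g]\ge2$. For every $F:\F_2^n\to\F_2$ and $y\in(\F_2^m)^n$,
\[
\pCert[F\circ g,y]\ \ge\ \pCert[F,G(y)]+\Cert[F,G(y)].
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:refined} assuming Proposition~\ref{prop:additive}]
Take $F=f^{\circ j}$ and $g=f$. Minimizing over $y$ and using Fact~\ref{fact:super} gives $\pCmin[f^{\circ(j+1)}]\ge\pCmin[f^{\circ j}]+\Cmin[f]^j$. Sum this over $1\le j<k$. For the second claim, take $y=\zero$ instead of minimizing.
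\end{proof}

\subsection{Proof of Proposition~\ref{prop:additive}}

In this section, a set \emph{spans} a vector space if its affine hull is the whole space. Both $g^{-1}(0)$ and $g^{-1}(1)$ span $\F_2^m$: if one of them lay in a hyperplane, $g$ would be constant on the complementary hyperplane. We need one lemma about such pairs of sets.

\begin{lemma}\label{lem:pair}
Let $Q=P^0\cup P^1$ be a vector space over $\F_2$, where $P^0$ and $P^1$ each span $Q$ and $0\notin P^1$. Then some two distinct elements of $P^1$ have their sum in $P^0$.
\end{lemma}

\begin{proof}
If not, $P^1\cup\{0\}$ is closed under addition, so it equals $Q$. Since $Q\ne\{0\}$, each spanning set has at least two elements. Pick $v\in P^0\setminus\{0\}$ and $u\in P^1\setminus\{v\}$. Then $u$ and $u+v$ are distinct elements of $P^1$ with sum $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:additive}]
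Let $H\ni y$ be a flat of codimension $d=\pCert[F\circ g,y]$ on which $F\circ g$ is constant. Write $H=\{x:\sum_iA_i(x_i+y_i)=0\}$ with linear maps $A_i:\F_2^m\to\F_2^d$. For $c\in\F_2$, put
\[
P_i^c:=\{A_i(p+y_i):g(p)=g(y_i)+c\}.
\]
The sets $P_i^0$ and $P_i^1$ cover $\im A_i$, each of them spans it, and $0\in P_i^0$. By definition, $G(y)+z\in G(H)$ if and only if $0$ lies in the sumset $\sum_iP_i^{z_i}$.

Choose a maximal $S\subseteq[n]$ for which there are a linear subspace $W\subseteq\F_2^d$ of dimension $|S|$ and vectors $u_i\in\F_2^d$, $i\in S$, such that
\begin{equation}\label{eq:good}
\sum_{i\in S}P_i^{z_i}\ \supseteq\ W+\sum_{i\in S}z_iu_i\qquad\text{for all }z\in\F_2^n.
\end{equation}
(The empty set qualifies, with $W=\{0\}$.)

We claim that $P_j^1$ meets $W$ for every $j\notin S$. If it does not, apply Lemma~\ref{lem:pair} to the images of $P_j^0$ and $P_j^1$ in $(\im A_j+W)/W$. This gives $u,u'\in P_j^1$ and $v\in P_j^0\setminus W$ with $u+u'\in v+W$. For $W':=W+\{0,v\}$ we get
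\[
P_j^0+W\supseteq W'\qquad\text{and}\qquad P_j^1+W\supseteq W'+u.
\]
So \eqref{eq:good} holds for $S\cup\{j\}$ with $W'$ and $u_j=u$, contradicting maximality.

Let $V:=\{z\in\F_2^n:\sum_{i\in S}z_iu_i\in W\}$. For $z\in V$, the sumset $\sum_{i\in S}P_i^{z_i}$ contains $W$ by \eqref{eq:good}, and each $P_j^{z_j}$ with $j\notin S$ meets $W$. Hence $0\in\sum_iP_i^{z_i}$. It follows that $F$ is constant on $G(y)+V$. The subspace $V$ has codimension at most $d-|S|$, and it contains every $z$ that vanishes on $S$. Therefore $\pCert[F,G(y)]\le d-|S|$ and $\Cert[F,G(y)]\le|S|$. Adding the two bounds finishes the proof.
\end{proof}

\section{Bounds for specific functions}\label{sec:examples}

\subsection{A tight example}

Let $f=(x_1\oplus\dots\oplus x_r)\wedge(x_{r+1}\oplus\dots\oplus x_{2r})$. This is not a parity, and $\Cmin[f]=r$. One equation forces $f=0$, and forcing the first $r$ copies of $f^{\circ(k-1)}$ to $0$ forces $f^{\circ k}=0$. So $r^{k-1}$ equations suffice, and Theorem~\ref{thm:main} holds with equality for all $r$ and $k$.

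\subsection{The $\sort$ and $\HI$ functions}

The separations in~\cite{OST14} use Ambainis's function $\sort$~\cite{Amb06} and Kushilevitz's function $\HI$~\cite{NW95}. As computed there, the logarithm of the Fourier sparsity is $O(2^k)$ for $\sort^{\circ k}$ and $O(3^k)$ for $\HI^{\circ k}$. The corresponding lower bounds follow from the theorems above.

Since $\Cmin[\sort]=3$ and $\pCmin[\sort]=2$, Theorem~\ref{thm:refined} gives $\pCmin[\sort^{\circ k}]\ge(3^k+1)/2$.

The function $\HI:\F_2^6\to\F_2$ equals $1$ on Hamming weights $1$ and $2$, and equals $0$ on weights $0$, $4$ and $5$. Thus both of its preimages span $\F_2^6$, so $\pCmin[\HI]\ge2$. Also $\Cert[\HI,\zero]=6$. Theorem~\ref{thm:refined} gives $\PDT[\HI^{\circ k}]\ge\pCert[\HI^{\circ k},\zero]\ge6^{k-1}$.

\section{Future directions}

Proposition~\ref{prop:subcube} does not let us prescribe a point of the subcube, and in general this is impossible. Let $g$ be the two-bit OR, and let $F$ test whether exactly one of its $n$ inputs is $1$. Then $\Cert[F,\zero]=n$, but $F\circ g$ vanishes on the flat $\sum_ix_i=0$, which has codimension $2$. For this reason Proposition~\ref{prop:subcube} does not give the variant of the composition theorem at $\zero$~\cite[Theorem~5]{OST14}, which we have reproved only when $\pCmin[f]\ge2$. We have also not pursued the quantitative improvement in~\cite{IW23}. It would be interesting to know whether slicing gives equally short proofs of these two statements.

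\end{document}
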